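\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newtheorem{definition}{\bf Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Zw}{\mathbb{Z}[\omega]}
\newcommand{\Qw}{\mathbb{Q}(\omega)}
\newcommand{\tg}{\tilde{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Cubic Gauss sums over primes]{Cubic Gauss sums over primes: a short proof of Patterson's bias}
\author{Claude}
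\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dunn and Radziwi\l\l{} that, under the Generalized Riemann Hypothesis, the smoothed first moment of cubic Gauss sums over primes has the asymptotic predicted by Patterson. The error term is $O(X^{5/6}(\log X)^{-3/2})$.

We decompose the von Mangoldt function so that the inner variable of every bilinear sum carries coefficients of mean zero. The cubes that arise in Poisson summation then give no main term, so no dispersion estimate is required. The proof uses neither a level aspect Voronoi formula nor a large sieve inequality. Its automorphic inputs are Patterson's residue formula (1977) and the convexity bound of Heath-Brown and Patterson (1979).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kummer sums over primes}
For a prime $p\equiv 1\pmod 3$, the sum
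$$
S_p:=\sum_{x \bmod p}\exp(2\pi i x^3/p)
$$
is a real number in $[-2\sqrt p,2\sqrt p]$. Kummer's calculations of 1846 suggested that it prefers positive values. Heath-Brown and Patterson \cite{HBP} proved that there is no such preference in the limit. Patterson \cite{Pat78} predicted that it survives as a term of size $X^{5/6}/\log X$ in the sum of $S_p/\sqrt p$ over $p\le X$, and Heath-Brown \cite{HB} bounded this sum by $X^{5/6+\eps}$. A smoothed form of the prediction was proved conditionally by Dunn and Radziwi\l\l{} \cite[Theorem 1.1]{DR}. We give a new proof of their theorem.

\begin{theorem}\label{thm:main}
Assume the Generalized Riemann Hypothesis (GRH) for the Hecke $L$-functions of $\Qw$, where $\omega=\exp(2\pi i/3)$. For every $W\in C_c^\infty(0,\infty)$ we have, as $X\to\infty$,
\begin{equation}\label{eq:main}
\sum_{p\equiv 1 \bmod 3}\frac{S_p}{\sqrt p}\,W\Big(\frac pX\Big)
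=c_*\int_0^\infty W(x)x^{-1/6}dx\cdot\frac{X^{5/6}}{\log X}+O_W\Big(\frac{X^{5/6}}{(\log X)^{3/2}}\Big),
\end{equation}
where $c_*:=(2\pi)^{2/3}/(3\Gamma(\tfrac23))$.
\end{theorem}

A recent preprint of OpenAI \cite{OAI} obtains the asymptotic with a sharp cutoff and without GRH. That result is stronger, and its proof builds on the Voronoi formula and the dispersion method of \cite{DR}. Our purpose is to show that the theorem of Dunn and Radziwi\l\l{} needs neither. We do not consider the companion results of \cite{DR} on higher powers of Gauss sums or on the cubic large sieve.

\subsection{Passage to Eisenstein primes}
Call $c\in\Zw$ \emph{primary} if $c\equiv1\pmod 3$, and put $N(c)=|c|^2$. For primary $r,c$ let
$$
\tg(r,c):=\frac1{|c|}\sum_{x \bmod c}\Big(\frac xc\Big)_3\check e\Big(\frac{rx}c\Big),\qquad \tg(c):=\tg(1,c),\qquad \check e(z):=\exp(2\pi i(z+\bar z)).
$$
A prime $p\equiv1\pmod3$ is a product $\varpi\overline\varpi$ of two primary primes, and it is classical that $S_p/\sqrt p=\tg(\varpi)+\tg(\overline\varpi)$. There are $O(\sqrt X)$ inert primes of norm $O(X)$. Hence the left side of \eqref{eq:main} equals
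\begin{equation}\label{eq:eis}
\sum_{\varpi\text{ primary prime}}\tg(\varpi)W\Big(\frac{N(\varpi)}X\Big)+O(\sqrt X).
\end{equation}

\begin{remark}
What is proved in \cite{DR} is that \eqref{eq:eis} is asymptotic to the main term of \eqref{eq:main}. The theorem is printed there with $S_p/(2\sqrt p)$ in place of $S_p/\sqrt p$. With that summand the constant has to be halved, because two primes lie above each $p$. This discrepancy was pointed out in \cite[\S1.2]{OAI}.
\end{remark}

\subsection{Cubic Gauss sums and dispersion}
Both earlier proofs rest on the study of Type II sums $\sum\alpha(a)\beta(b)\tg(ab)$ with $N(a)\asymp A$, $N(b)\asymp B$ and $AB\asymp X$. Cauchy--Schwarz and Poisson summation in $a$ remove the Gauss sums and leave, roughly,
\begin{equation}\label{eq:sketch}
A\sum_b|\beta(b)|^2+\frac AB\sum_{0<N(h)\le B^2/A}\Big|\sum_b\beta(b)\Big(\frac hb\Big)_3\Big|^2 .
\end{equation}
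When $h$ is not a cube, the inner sum is estimated in \cite{DR} using GRH. The cubes contribute about $A^{2/3}B^{-1/3}|\sum_b\beta(b)|^2$, which corresponds exactly to the size $X^{5/6}$ of the bias. In \cite{DR} this contribution is evaluated and cancelled in a dispersion estimate. The cancellation calls for a Voronoi formula to compute cross terms, a sieve for squarefree $a$, and coefficients supported on rough numbers. The last requirement in turn calls for a Type I estimate over rough numbers. Further sieve-weighted bounds cover the ranges near $B=X^{1/3}$ and $B=X^{1/2}$. The proof in \cite{OAI} keeps the dispersion estimate, and replaces GRH by large sieve inequalities, moment estimates and a Gram matrix bound.

\subsection{The strategy of the proof}
We arrange that $\beta$ always has mean zero, with a power saving. We call such sequences \emph{balanced}. For them the cubes in \eqref{eq:sketch} are an error term, so a single upper bound handles every Type II sum. The whole of the bias comes from Type I sums.

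The M\"obius function is balanced on long ranges, and so is its convolution with anything. This suffices except when there are three variables of norm close to $X^{1/3}$. In that case we must take the largest variable as $b$, so all three must be balanced. The first term of \eqref{eq:sketch} is then critical, so all three must also be as small in mean square as a sequence supported on primes. Two devices achieve this.
\begin{itemize}
\item Two of the variables carry the sieve weight $E=\delta-M*\one$, where $M$ is a smooth truncation of $\mu$ and $\delta$ is the unit for convolution. This weight has both properties.
\item The third variable is a prime. We subtract from it a sequence of the same mean supported on products of two primes. The difference has both properties. The subtracted term has four variables, and these regroup into an ordinary Type II sum.
\end{itemize}

This arrangement is, to our knowledge, the new part of the argument. The tools are borrowed. The removal of Gauss sums by Poisson summation comes from \cite{HB,DR}. The treatment of non-cubes follows \cite{DR}, and our admissible sequences are modelled on \cite[Definition 3.1]{DR}. Sparsity is used for three nearly equal primes in both \cite{DR} and \cite{OAI}. The Type I argument is that of \cite{HBP} with the residue retained; compare \cite[Lemma 6.7]{DFDS}. The weight $E$ is a smooth form of that of Barban and Vehov \cite{BV}. Such weights were put into Vaughan's identity by Helfgott and by Sedunova (see \cite{Sed,Sri}), and we iterate the identity in the manner of \cite{HB82}. The insertion of an extra prime variable is familiar from arguments of Tur\'an--Kubilius type.

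\section{Background on $\Qw$}

Every ideal of $\Zw$ prime to $3$ has exactly one primary generator. The letters $a,b,c,d,e,n,q,r,u,v,w$ denote primary elements, and $\varpi$ denotes a primary prime. The letters $h,j,k,m$ denote arbitrary elements of $\Zw$. We write $\mu,\Lambda,\tau$ for the M\"obius, von Mangoldt and divisor functions, and put
$$
\chi_h(n):=\Big(\frac hn\Big)_3 .
$$
This symbol is completely multiplicative in $h$ and in $n$, and vanishes unless $(h,n)=1$. We have $\chi_{-1}=1$, and cubic reciprocity reads $\chi_a(b)=\chi_b(a)$. We use the elementary relations \cite[pp.~123--124]{HBP}
\begin{gather}
|\tg(c)|=\mu^2(c),\qquad \tg(ab)=\overline{\chi_a(b)}\,\tg(a)\tg(b),\label{eq:mult}\\
\tg(r,c)=\overline{\chi_r(c)}\,\tg(c)\ \text{ if }(r,c)=1,\qquad \tg(r,ab)=\overline{\chi_a(b)}\,\tg(r,a)\tg(r,b)\ \text{ if }(a,b)=1.\label{eq:mult2}
\end{gather}
No coprimality is needed in the second formula of \eqref{eq:mult}, as both sides vanish when $(a,b)\neq1$.

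For $h\ne0$ the function $\chi_h$ is a ray class character modulo $9h$, and it is principal exactly when $h$ is a cube. Let $L(s,\chi_h):=\sum_n\chi_h(n)N(n)^{-s}$. We assume GRH from now on, and use it only through the following standard consequences \cite[Theorems 5.15 and 5.19]{IK}. First,
\begin{equation}\label{eq:pnt}
\sum_{N(\varpi)\le y}\log N(\varpi)=y+O_\eps(y^{1/2+\eps})\qquad(y\ge1).
\end{equation}
Second, in the half-plane $\Re s\ge\frac12+\eps$ the functions below are holomorphic and satisfy
\begin{equation}\label{eq:lind}
\begin{aligned}
1/L(s,\chi_h)&\ll_\eps (N(h)|s|)^\eps&&\text{for all } h\ne0,\\
L(s,\chi_h),\ L'(s,\chi_h)&\ll_\eps (N(h)|s|)^\eps&&\text{if $h$ is not a cube.}
\end{aligned}
\end{equation}

The next result is unconditional. It is all that we take from the theory of metaplectic forms.

\begin{theorem}[Patterson; Heath-Brown and Patterson]\label{thm:pat}
Let $r$ be squarefree. The series $\psi(r,s):=\sum_c\tg(r,c)N(c)^{-s}$ continues holomorphically from $\Re s>1$ to $\Re s>\frac12$, apart from a simple pole at $s=\frac56$ with residue
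$$
C_0\,\frac{\overline{\tg(r)}}{N(r)^{1/6}},\qquad C_0:=\frac{(2\pi)^{5/3}}{8\cdot3^{3/2}\,\Gamma(\frac23)\,\zeta_{\Qw}(2)} .
$$
For $\frac12+\eps\le\Re s\le2$ and $|s-\frac56|\ge\frac14$ we have $\psi(r,s)\ll_\eps N(r)^{1/4+\eps}(1+|s|)^{O(1)}$.
\end{theorem}

The residue is given by \cite[Theorems 8.1 and 9.1]{Pat77} and the bound by \cite[Lemma 4]{HBP}. Both are collected in \cite[Lemma 6.3, (6.8), (6.10)]{DFDS}. The series in \cite{HBP,DFDS} has unnormalized Gauss sums, so the variable there is our $s+\frac12$.

\section{Conventions and definitions}

Let $X$ be large and $\LL:=\log X$. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\eps$, on the support of $W$, and on bounds for finitely many derivatives of $W$.

A \emph{sequence} is a complex function $\beta$ on the primary elements, possibly depending on $X$, with $\beta(n)\ll_\eps(XN(n))^\eps$. Examples are the constant sequence $\one$, the sequence $\log:n\mapsto\log N(n)$, and the unit $\delta$ for Dirichlet convolution. The restrictions of $\beta$ to $N(n)\le y$ and to $N(n)>y$ are denoted by $\beta_{\le y}$ and $\beta_{>y}$. We put
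$$
\|\beta\|^2:=\sum_n\mu^2(n)|\beta(n)|^2,\qquad
\Delta(n):=\tg(n)-c_*\frac{\mu^2(n)}{N(n)^{1/6}},\qquad
\TT(\beta):=\sum_n\beta(n)\Delta(n)W\Big(\frac{N(n)}X\Big).
$$
Only squarefree $n$ with $N(n)\asymp X$ contribute to $\TT(\beta)$. Our goal is to prove that $\TT(\Lambda)\ll X^{5/6}\LL^{-1/2}$. A quantity is \emph{negligible} if it is $O(X^{5/6-\kappa})$ for some fixed $\kappa>0$.

For $h\ne0$ write
$$
\beta^{u,h}(n):=\beta(un)\chi_h(n),\qquad \cS_\beta(y;u,h):=\sum_{N(un)\le y}\beta^{u,h}(n).
$$
For $y\le X^2$ we have the trivial bound $\cS_\beta(y;u,h)\ll X^\eps y/N(u)$.

\begin{definition}\label{def}
A sequence $\beta$ is \emph{admissible} if, for all $u$ and all non-cubes $h$, the series $\sum_n\beta^{u,h}(n)N(n)^{-s}$ continues holomorphically to $\Re s>\frac12$ and is $\ll_\eps(XN(uh)|s|)^\eps$ for $\Re s\ge\frac12+\eps$.

A sequence $\beta$ is \emph{balanced} if there is a fixed $\eta>0$ such that
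\begin{equation}\label{eq:bal}
\cS_\beta(y;u,h)\ll_\eps X^{-\eta}N(h)^\eps\,y
\end{equation}
for all $u$, all cubes $h\ne0$ and all $0<y\le X^2$.
\end{definition}

\section{Poisson summation}

Let $\phi(x):=\exp(-2\pi x/\sqrt3)$. The following is the case of a Gaussian weight in \cite[Lemma 10]{HB}.

\begin{lemma}\label{le:pois}
Let $c_1,c_2$ be squarefree and coprime, and let $A>0$. Then
$$
\tg(c_1)\overline{\tg(c_2)}\sum_{m\in\Zw}\overline{\chi_m(c_1)}\chi_m(c_2)\,\phi\Big(\frac{N(m)}A\Big)
=\frac A{|c_1c_2|}\sum_{h\in\Zw}\chi_{3h}(c_1)\overline{\chi_{3h}(c_2)}\,\phi\Big(\frac{AN(h)}{N(c_1c_2)}\Big).
$$
\end{lemma}

\begin{proof}
The character $\theta(m):=\overline{\chi_m(c_1)}\chi_m(c_2)$ is primitive modulo $q:=c_1c_2$. The lattice $\Zw$ has covolume $\sqrt3/2$, and its dual with respect to $\check e$ is $\Zw/\sqrt{-3}$. Poisson summation in each class modulo $q$ gives
$$
\sum_m\theta(m)\phi\Big(\frac{N(m)}A\Big)=\frac A{N(q)}\sum_h\phi\Big(\frac{AN(h)}{N(q)}\Big)\sum_{m \bmod q}\theta(m)\check e\Big(\frac{hm}{q\sqrt{-3}}\Big).
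$$
By primitivity, the Chinese remainder theorem and cubic reciprocity, the last sum equals $\theta(\sqrt{-3})\overline{\theta(h)}\,|q|\,\overline{\tg(c_1)}\tg(c_2)$. Finally $\theta(\sqrt{-3})=\overline{\theta(3)}$, because $\theta$ is cubic and even.
\end{proof}

\section{Cancellation in sequences}

\subsection{Operations on sequences}

\begin{lemma}\label{le:ops}
\begin{enumerate}
\item If $\beta$ is admissible, $h$ is not a cube and $y\le X^2$, then
\begin{equation}\label{eq:sqrt}
\cS_\beta(y;u,h)\ll (XN(h))^\eps(y/N(u))^{1/2}.
\end{equation}
\item Each property in Definition \ref{def} passes from $\beta$ to $\mu^2\beta$, and to $\beta_{\le y}$ and $\beta_{>y}$ uniformly in $y\le X^2$.
\item The convolution $\alpha*\beta$ is admissible if both factors are admissible. It is balanced if one factor is balanced.
\item The sequences $\delta,\one,\mu,\Lambda$ are admissible. The sequence $\mu_{>z}$ is balanced, uniformly for $X^{1/20}\le z\le X$.
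\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be admissible, $h$ a non-cube, $N(u)\le y\le X^2$ and $\Re s\ge0$. Apply Perron's formula, truncated at height $X^{10}$, and move the contour to the abscissa $\max(\eps,\frac12+\eps-\Re s)$. This gives
$$
\sum_{N(un)\le y}\frac{\beta^{u,h}(n)}{N(n)^s}\ll\big(XN(h)(1+|s|)\big)^\eps\Big(1+\Big(\frac y{N(u)}\Big)^{1/2-\Re s}\Big).
$$
The case $s=0$ is (1). The case $\Re s>\frac12$ shows that $\beta_{\le y}$, and hence $\beta_{>y}$, is admissible. Truncation plainly preserves \eqref{eq:bal}.

Next we have the identities
\begin{align}
(\mu^2\beta)^{u,h}(n)&=\mu^2(u)\sum_{n=e^2c}\mu(e)\chi_{hu^3}(e^2)\,\beta^{ue^2,hu^3}(c),\label{eq:id1}\\
(\alpha*\beta)^{u,h}&=\sum_{u=vw}\alpha^{v,hw^3}*\beta^{w,h}.\label{eq:id2}
\end{align}
Here the factors $u^3$ and $w^3$ impose coprimality to $u$ and $w$, and they do not affect whether $h$ is a cube. To see \eqref{eq:id2}, sort the factorizations $un=ab$ by $v=(a,u)$, and note that then $(a/v,w)=1$ and $w\mid b$.

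Taking Dirichlet series in \eqref{eq:id1} and \eqref{eq:id2} proves the claims on admissibility in (2) and (3), since $\sum_eN(e)^{-2\Re s}$ converges for $\Re s>\frac12$. If $\beta$ is balanced and $h$ is a cube, the same identities give
\begin{align*}
\cS_{\mu^2\beta}(y;u,h)&\ll(XN(h))^\eps\sum_e\min\Big(X^{-\eta}y,\frac y{N(e)^2}\Big)\ll (XN(h))^\eps X^{-\eta/2}y,\\
\cS_{\alpha*\beta}(y;u,h)&\ll X^\eps\sum_{w\mid u}\sum_{N(a)\le y}\Big|\cS_\beta\Big(\frac y{N(a)};w,h\Big)\Big|\ll(XN(h))^\eps X^{-\eta}y.
\end{align*}
This completes (2) and (3).

The Dirichlet series of $\one^{u,h}$, $\log^{u,h}$ and $\mu^{u,h}$ are
$$
L(s,\chi_h),\qquad L(s,\chi_h)\log N(u)-L'(s,\chi_h),\qquad \mu(u)/L(s,\chi_{hu^3}).
$$
By \eqref{eq:lind}, the sequences $\one$, $\log$, $\mu$ and $\Lambda=\mu*\log$ are admissible, and $\delta$ is trivially so. For $\mu$ the bound \eqref{eq:lind}, and therefore \eqref{eq:sqrt}, also holds when $h$ is a cube. Thus $\cS_{\mu_{>z}}(y;u,h)$ vanishes for $y\le z$, and is $\ll(XN(h))^\eps z^{-1/2}y$ otherwise.
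\end{proof}

\subsection{Sieve weights}
Fix $f\in C_c^\infty(\mathbb R)$ with $f=1$ on $[0,\frac15]$ and $f=0$ on $[\frac14,\infty)$. Define
\begin{equation}\label{eq:E}
M(n):=\mu(n)f\Big(\frac{\log N(n)}{\LL}\Big),\qquad E:=(\mu-M)*\one=\delta-M*\one .
\end{equation}
Then $M$ is supported on $N(n)\le X^{1/4}$, and $E$ is supported on $N(n)>X^{1/5}$.

\begin{lemma}\label{le:E}
The sequences $E$ and $M_{>X^{1/20}}$ are admissible and balanced. For $X^{1/5}\le y\le X$ we have
\begin{equation}\label{eq:E2}
\sum_{N(n)\le y}\mu^2(n)\tau(n)|E(n)|^2\ll y/\LL .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{le:ops}, the sequence $\mu-M=-\int_{1/5}^{1/4}f'(x)\mu_{>X^x}\,dx$ is admissible and balanced. Hence so are $E$ and $M_{>X^{1/20}}=\mu_{>X^{1/20}}-(\mu-M)$.

For \eqref{eq:E2} we combine two standard arguments; see \cite[Appendix D]{GT} and \cite[Theorem 01]{HT}. Write $f(x)=\int_{\mathbb R}\hat f(t)\exp(itx)\,dt$, where $\hat f$ decays rapidly. For $n\ne1$ we have
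$$
E(n)=-\int_{\mathbb R}\hat f(t)\prod_{\varpi\mid n}\big(1-N(\varpi)^{it/\LL}\big)\,dt .
$$
By Cauchy--Schwarz,
$$
\mu^2(n)\tau(n)|E(n)|^2\ll\int_{\mathbb R}|\hat f(t)|\,\xi_t(n)\,dt,\qquad \xi_t(n):=\mu^2(n)\prod_{\varpi\mid n}2\big|1-N(\varpi)^{it/\LL}\big|^2 .
$$
The function $\xi_t$ is multiplicative, and $0\le\xi_t(\varpi)\le\min(8,\,4|t|\LL^{-1}\log N(\varpi))$. For squarefree $n$ we have $\log y\le y/N(n)+\sum_{\varpi\mid n}\log N(\varpi)$. Chebyshev's bound therefore gives
\begin{align*}
\log y\sum_{N(n)\le y}\xi_t(n)&\le\sum_{N(n)\le y}\xi_t(n)\Big(\frac y{N(n)}+8\sum_{N(\varpi)\le y/N(n)}\log N(\varpi)\Big)\\
&\ll y\sum_{N(n)\le y}\frac{\xi_t(n)}{N(n)}\le y\exp\Big(\sum_{N(\varpi)\le X}\frac{\xi_t(\varpi)}{N(\varpi)}\Big).
\end{align*}
By Mertens' estimates, the primes with $N(\varpi)\le X^{1/(2+|t|)}$ contribute $O(1)$ to the last sum, and the others at most $8\log(2+|t|)+O(1)$. So $\sum_{N(n)\le y}\xi_t(n)\ll(2+|t|)^8y/\LL$, and \eqref{eq:E2} follows on integrating over $t$.
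\end{proof}

\subsection{Balancing the primes}
Let $\vartheta:=\mu^2\Lambda$. Let $\nu$ be the restriction of $\vartheta$ to $X^{1/5}<N(n)\le X^{1/4}$, multiplied by the constant that makes
\begin{equation}\label{eq:nu}
\sum_q\frac{\nu(q)}{N(q)}=1 .
\end{equation}
This constant is $\asymp1/\LL$, so $0\le\nu\ll1$. Define
$$
P:=(\vartheta-\nu*\vartheta)_{>X^{2/7}} .
$$

\begin{lemma}\label{le:P}
The sequences $\nu$ and $P$ are admissible, and $P$ is balanced. For $y\le X$ we have
\begin{equation}\label{eq:P2}
\sum_{N(n)\le y}\tau(n)|P(n)|^2\ll y\LL .
\end{equation}
\end{lemma}

\begin{proof}
Admissibility follows from Lemma \ref{le:ops}. Let $X^{2/7}\le y\le X^2$. When we sum $\vartheta-\nu*\vartheta$ using \eqref{eq:pnt}, the main terms cancel by \eqref{eq:nu}. Hence
$$
\sum_{N(n)\le y}(\vartheta-\nu*\vartheta)(n)\ll X^\eps y^{1/2}\Big(1+\sum_q\frac{\nu(q)}{N(q)^{1/2}}\Big)\ll X^{1/8+\eps}y^{1/2}\le X^{-1/56+\eps}y .
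$$
This gives \eqref{eq:bal} for $P$ when $u=h=1$.

Every prime factor of an element in the support of $P$ has norm greater than $X^{2/7-1/4}=X^{1/28}$. If $u\ne1$, then either $\cS_P(y;u,h)=0$ or $N(u)>X^{1/28}$, and the trivial bound suffices. If $u=1$ and $h$ is a cube, then $\chi_h$ deletes the multiples of $O(N(h)^\eps)$ such primes. This changes the sum by $O((XN(h))^\eps X^{-1/28}y)$. So $P$ is balanced.

The non-zero terms of \eqref{eq:P2} have $\tau(n)\le4$ and $P(n)\ll\LL$. Also $\sum_{N(n)\le y}|P(n)|\ll y$, by Chebyshev's bound and \eqref{eq:nu}. This proves \eqref{eq:P2}.
\end{proof}

\section{The Type I estimate}

\begin{prop}\label{prop:I}
If the sequence $\alpha$ is supported on $N(r)\le X^{2/5}$, then $\TT(\alpha*\one)$ and $\TT(\alpha*\log)$ are $O(X^{4/5+\eps})$.
\end{prop}

\begin{proof}
It is enough to show, for squarefree $r$ with $N(r)\le X$, that
\begin{equation}\label{eq:I}
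\sum_{n:\ r\mid n}\Delta(n)W\Big(\frac{N(n)}X\Big)\ll X^{1/2+\eps}N(r)^{-1/4}.
\end{equation}
Indeed, summing over $r$ gives the claim for $\alpha*\one$. For $\alpha*\log$ we write $\log N(n/r)=\log(N(n)/X)+\log(X/N(r))$, and apply \eqref{eq:I} also with $W(x)\log x$ in place of $W$.

If $\varpi\mid r$, then $\tg(r,\varpi^\ell)=0$ for $\ell=1$ and for $\ell\ge3$, by orthogonality of characters. So only the moduli $d^2c$ with $r=de$ and $(c,r)=1$ contribute to $\psi(r,s)$. From the definition,
$$
\tg(r,d^2)=\sum_{m \bmod d}\overline{\chi_m(d)}\,\check e\Big(\frac{em}d\Big)=|d|\,\chi_e(d)\,\overline{\tg(d)} .
$$
Then \eqref{eq:mult} and \eqref{eq:mult2} give $\tg(r)\tg(r,d^2c)=|d|\,\tg(ec)$. Put $x_\varpi:=N(\varpi)^{1/2-3s}$, and let $y_\varpi(n)$ be $1$ if $\varpi\mid n$ and $x_\varpi$ otherwise. We have shown that for every squarefree $r$ and $\Re s>1$,
$$
\frac{\tg(r)\psi(r,s)}{N(r)^s}=\sum_n\frac{\tg(n)}{N(n)^s}\prod_{\varpi\mid r}y_\varpi(n).
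$$
The product $\prod_{\varpi\mid r}(y_\varpi(n)-x_\varpi)$ equals $\prod_{\varpi\mid r}(1-x_\varpi)$ if $r\mid n$, and vanishes otherwise. Expanding it, we obtain
\begin{equation}\label{eq:gser}
\sum_{n:\ r\mid n}\frac{\tg(n)}{N(n)^s}=\prod_{\varpi\mid r}(1-x_\varpi)^{-1}\sum_{r=de}\mu(d)N(d)^{1/2-3s}\,\frac{\tg(e)\psi(e,s)}{N(e)^s}.
\end{equation}
By Theorem \ref{thm:pat}, the only pole of \eqref{eq:gser} in $\Re s>\frac12$ is a simple pole at $s=\frac56$, with residue
$$
C_0\prod_{\varpi\mid r}\frac{N(\varpi)^{-1}-N(\varpi)^{-2}}{1-N(\varpi)^{-2}}=C_0\prod_{\varpi\mid r}\frac1{N(\varpi)+1}.
$$

On the other hand, with $\zeta_*(s):=(1-3^{-s})\zeta_{\Qw}(s)$,
\begin{equation}\label{eq:mser}
c_*\sum_{n:\ r\mid n}\frac{\mu^2(n)}{N(n)^{s+1/6}}=c_*\frac{\zeta_*(s+\frac16)}{\zeta_*(2s+\frac13)}\prod_{\varpi\mid r}\frac1{N(\varpi)^{s+1/6}+1}.
\end{equation}
The residue of $\zeta_*$ at $1$ is $2\pi/3^{5/2}$, and $2\pi c_*/(3^{5/2}\zeta_*(2))=C_0$. So \eqref{eq:gser} and \eqref{eq:mser} have the same residue. Their difference is holomorphic in $\Re s>\frac12$ and has polynomial growth in vertical strips. On $\Re s=\frac12+\eps$ it is $\ll N(r)^{-1/4+\eps}(1+|s|)^{O(1)}$, again by Theorem \ref{thm:pat}. Mellin inversion and a shift to this line give \eqref{eq:I}.
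\end{proof}

\section{The Type II estimate}

It is important that the first term in the next bound loses no logarithm.

\begin{prop}\label{prop:II}
Let $AB\asymp X$ and $1\le B\le X^{0.66}$. Let $\alpha$ be a sequence supported on $N(a)\le A$. Let $\beta$ be admissible, balanced and supported on $B<N(b)\le2B$. Then
$$
\TT(\alpha*\beta)\ll A^{1/2}\|\alpha\|\,\|\beta\|+X^{5/6-\kappa},
$$
where $\kappa>0$ depends only on the exponent $\eta$ in \eqref{eq:bal}.
\end{prop}

\begin{proof}
By Lemma \ref{le:ops} we may replace $\beta$ by $\mu^2\beta$. The same lemma shows that $\mu^2\cdot(\alpha*\beta)$ is balanced. By partial summation, the second term in the definition of $\Delta$ therefore makes a negligible contribution.

For the first term, write $W(x)=\int_{\mathbb R}\widetilde W(t)x^{it}dt$, where $\widetilde W$ decays rapidly. By \eqref{eq:mult} and Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
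\sum_{a,b}\alpha(a)\beta(b)\tg(ab)W\Big(\frac{N(ab)}X\Big)\ll\|\alpha\|\int_{\mathbb R}|\widetilde W(t)|\,Q(t)^{1/2}dt,
\end{equation}
where
$$
Q(t):=\sum_{m\in\Zw}\phi\Big(\frac{N(m)}A\Big)\Big|\sum_b\beta(b)N(b)^{it}\tg(b)\overline{\chi_m(b)}\Big|^2 .
$$
We claim that
\begin{equation}\label{eq:Q}
Q(t)\ll A\|\beta\|^2+(1+|t|)^2X^\eps\big(B^2+X^{-\eta}A^{2/3}B^{5/3}\big).
\end{equation}
This suffices. Indeed $\|\alpha\|\ll X^\eps A^{1/2}$, so the last two terms contribute $O(X^{1/2+\eps}B^{1/2}+X^{5/6-\eta/2+\eps})$ to \eqref{eq:cs}, and $X^{1/2}B^{1/2}\le X^{0.83}$ with $0.83<\frac56$.

Open the square and write the two variables as $b_1=dc_1$ and $b_2=dc_2$, where $d=(b_1,b_2)$. Thus $dc_1c_2$ is squarefree and $N(d)\le2B$. By \eqref{eq:mult},
$$
\tg(b_1)\overline{\tg(b_2)}\;\overline{\chi_m(b_1)}\chi_m(b_2)=\tg(c_1)\overline{\tg(c_2)}\;\overline{\chi_{dm}(c_1)}\chi_{dm}(c_2)\sum_{e\mid d,\ e\mid m}\mu(e).
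$$
Apply Lemma \ref{le:pois} to the sum over $m/e$, with $A/N(e)$ in place of $A$. Since $\overline{\chi_{de}}=\chi_{d^2e^2}$, we get
\begin{equation}\label{eq:dual}
Q(t)=A\sum_d\sum_{e\mid d}\frac{\mu(e)}{N(e)}\sum_{h\in\Zw}\Sigma(d,e,h),
\end{equation}
where, with $k:=3d^2e^2h$,
$$
\Sigma(d,e,h):=\sum_{(c_1,c_2)=1}\frac{\beta(dc_1)\chi_k(c_1)\overline{\beta(dc_2)\chi_k(c_2)}}{|c_1c_2|}\Big(\frac{N(c_1)}{N(c_2)}\Big)^{it}\phi\Big(\frac{AN(h)}{N(ec_1c_2)}\Big).
$$

\subsubsection*{The zero frequency}
If $h=0$, only $c_1=c_2=1$ survives. The contribution to \eqref{eq:dual} is
$$
A\sum_d|\beta(d)|^2\prod_{\varpi\mid d}\Big(1-\frac1{N(\varpi)}\Big)\le A\|\beta\|^2 .
$$

\subsubsection*{Separation of variables}
Let $h\ne0$. Put
$$
H:=\frac{B^2N(e)}{AN(d)^2},\qquad x_1:=\frac{N(dc_1)}B,\qquad x_2:=\frac{N(dc_2)}B ,
$$
so that $x_1,x_2\in(1,2]$. The smooth weight in $\Sigma(d,e,h)$ is $N(d)/B$ times
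\begin{equation}\label{eq:wt}
(x_1x_2)^{-1/2}\Big(\frac{x_1}{x_2}\Big)^{it}\phi\Big(\frac{N(h)}{Hx_1x_2}\Big).
\end{equation}
Since $\phi$ decays exponentially, the terms with $N(h)>X^\eps H$ contribute $O(1)$ to \eqref{eq:dual}, and we discard them. In particular $N(k)\le X^{O(1)}$ from now on.

On $[1,2]^2$, the function \eqref{eq:wt} and its partial derivatives of order at most two are $O((1+|t|)^2)$, uniformly in $N(h)/H$. Detect $(c_1,c_2)=1$ by $\sum_{v\mid(c_1,c_2)}\mu(v)$, and sum by parts in both variables. This gives
\begin{equation}\label{eq:sep}
\Sigma(d,e,h)\ll(1+|t|)^2\,\frac{N(d)}B\sum_{N(v)\le2B}\ \max_{y\le2B}|\cS_\beta(y;dv,k)|^2 .
\end{equation}

\subsubsection*{Non-cubes}
If $k$ is not a cube, then \eqref{eq:sqrt} and \eqref{eq:sep} give $\Sigma(d,e,h)\ll(1+|t|)^2X^\eps$. There are $O(X^\eps H)$ non-zero values of $h$. So these terms contribute
$$
\ll(1+|t|)^2X^\eps A\sum_d\sum_{e\mid d}\frac{B^2}{AN(d)^2}\ll(1+|t|)^2X^\eps B^2 .
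$$

\subsubsection*{Cubes}
Suppose that $k=j^3$. Multiplying \eqref{eq:bal} by the trivial bound gives $|\cS_\beta(y;dv,k)|^2\ll X^{\eps-\eta}B^2/N(dv)$. Hence $\Sigma(d,e,h)\ll(1+|t|)^2X^{\eps-\eta}B$.

Since $d$ is squarefree and $e\mid d$, the relation $d^2e^2\mid j^3$ forces $de\mid j$. Thus $3h$ is $de$ times a non-zero cube, and the number of such $h$ is
$$
\ll X^\eps\Big(\frac H{N(de)}\Big)^{1/3}=\frac{X^\eps(B^2/A)^{1/3}}{N(d)} .
$$
So these terms contribute
$$
\ll(1+|t|)^2X^{\eps-\eta}A^{2/3}B^{5/3}\sum_{N(d)\le2B}\sum_{e\mid d}\frac1{N(de)}\ll(1+|t|)^2X^{\eps-\eta}A^{2/3}B^{5/3}.
$$
This proves \eqref{eq:Q}.
\end{proof}

\begin{corollary}\label{cor:II}
Let $\beta$ be admissible, balanced and supported on $X^{0.35}<N(b)\le X^{0.66}$. Then $\TT(\alpha*\beta)$ is negligible for every sequence $\alpha$.
\end{corollary}

\begin{proof}
Cut $\beta$ into $O(\LL)$ pieces supported on $B<N(b)\le2B$, with $X^{0.35}\le B\le X^{0.66}$. For each piece, the support of $W$ lets us truncate $\alpha$ at some $A\asymp X/B$. Then $A^{1/2}\|\alpha\|\|\beta\|\ll X^{1+\eps}B^{-1/2}\le X^{0.825+\eps}$, and Proposition \ref{prop:II} applies.
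\end{proof}

\section{A combinatorial identity}

Put
$$
Z:=X^{0.35},\qquad E_1:=E_{\le Z},\qquad E_2:=E_{>Z},\qquad F:=(\delta+E_1)*\Lambda .
$$
By Lemmas \ref{le:ops} and \ref{le:E}, the sequences $E_1,E_2,F$ are admissible, and $E_1,E_2$ are balanced.

\begin{lemma}\label{le:comb}
At every squarefree $n$ with $N(n)>X^{0.99}$ we have
\begin{equation}\label{eq:comb}
\begin{split}
\Lambda={}&(\delta+E_1)*M*\log\ -\ F_{\le Z}*M*\one\\
&+F_{>Z}*E_2\ +\ (E_1*\vartheta)*(E_1*\nu)\ +\ E_1*E_1*P .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:E} we have $\delta-E_1=M*\one+E_2$. Convolving with $F$ and using $\Lambda*\one=\log$, we find that
$$
\Lambda=(\delta+E_1)*M*\log+F_{\le Z}*E_2+F_{>Z}*E_2+E_1*E_1*\Lambda .
$$
The sequence $F_{\le Z}*(\delta-E_1)$ is supported on norms at most $Z^2$. Hence $F_{\le Z}*E_2=-F_{\le Z}*M*\one$ at $n$. In the last term, the argument of $\Lambda$ is squarefree and has norm greater than $X^{0.99}/Z^2>X^{2/7}$. At such arguments $\Lambda=\nu*\vartheta+P$.
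\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We apply $\TT$ to the five terms of \eqref{eq:comb}.

\subsection*{The first two terms}
Up to sign, these have the form $G*M*\log$ or $G*M*\one$, where $G$ is admissible and supported on norms at most $X^{0.35}$. The part $(G*M)_{\le X^{0.4}}$ gives a negligible contribution by Proposition \ref{prop:I}. The remaining part is
$$
(G*M)_{>X^{0.4}}=(G*M_{>X^{1/20}})_{>X^{0.4}} .
$$
It is supported on norms in $(X^{0.4},X^{0.6}]$, and it is admissible and balanced by Lemmas \ref{le:ops} and \ref{le:E}. Its contribution is negligible by Corollary \ref{cor:II}.

\subsection*{The third and fourth terms}
In $\TT(F_{>Z}*E_2)$ the argument of $E_2$ has norm $O(X^{0.65})$. So we may truncate $E_2$ at $X^{0.66}$ and apply Corollary \ref{cor:II}. In the fourth term, $E_1*\nu$ is admissible, balanced and supported on norms in $(X^{0.4},X^{0.6}]$, so Corollary \ref{cor:II} applies again. Both terms are negligible.

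\subsection*{The fifth term}
Cut the three factors of $E_1*E_1*P$ into pieces $\beta_1,\beta_2,\beta_3$, where $\beta_i$ is supported on $B_i<N(n)\le2B_i$ and $B_i$ is a power of $2$. All the pieces are admissible and balanced, uniformly in the $B_i$. Only triples with $B_1B_2B_3\asymp X$ and all $B_i\gg X^{1/5}$ contribute. For these, $B:=\max B_i$ satisfies $X^{1/3}\ll B\ll X^{3/5}$.

Let $\beta$ be a piece with $B_i=B$, and let $\alpha=\beta'*\beta''$ be the convolution of the other two. For squarefree $n$, Cauchy--Schwarz gives
$$
|\alpha(n)|^2\le\sum_{n=uv}\tau(u)|\beta'(u)|^2\,\tau(v)|\beta''(v)|^2 .
$$
Hence, by \eqref{eq:E2} and \eqref{eq:P2},
$$
\|\alpha\|^2\|\beta\|^2\le\prod_{i=1}^3\sum_n\mu^2(n)\tau(n)|\beta_i(n)|^2\ll\frac{B_1}{\LL}\cdot\frac{B_2}{\LL}\cdot B_3\LL\ll\frac X{\LL}.
$$
Proposition \ref{prop:II}, with $A=4B_1B_2B_3/B$, now yields
$$
\TT(\beta_1*\beta_2*\beta_3)\ll\frac X{(B\LL)^{1/2}}+X^{5/6-\kappa}.
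$$
We have $X/B^2\ll B_i\le B$ for each $i$. So a given $B$ arises from $O(\log(2+B^3/X))$ triples, and
$$
\TT(E_1*E_1*P)\ll\frac X{\LL^{1/2}}\sum_{\substack{B\gg X^{1/3}\\ B\text{ dyadic}}}\frac{\log(2+B^3/X)}{B^{1/2}}+X^{5/6-\kappa}\LL^2\ll\frac{X^{5/6}}{\LL^{1/2}} .
$$

\subsection*{Conclusion}
We have shown that
$$
\TT(\Lambda)=\sum_\varpi\Big(\tg(\varpi)-\frac{c_*}{N(\varpi)^{1/6}}\Big)W\Big(\frac{N(\varpi)}X\Big)\log N(\varpi)\ll\frac{X^{5/6}}{\LL^{1/2}} .
$$
The function $W(x)\LL/(\LL+\log x)$ has the same support as $W$, and each of its derivatives is bounded uniformly for large $X$. Using it in place of $W$ and dividing by $\LL$, we obtain
$$
\sum_\varpi\tg(\varpi)W\Big(\frac{N(\varpi)}X\Big)=c_*\sum_\varpi\frac1{N(\varpi)^{1/6}}W\Big(\frac{N(\varpi)}X\Big)+O\Big(\frac{X^{5/6}}{\LL^{3/2}}\Big).
$$
By \eqref{eq:pnt} and partial summation, the sum on the right is
$$
\int_0^\infty W(x)x^{-1/6}dx\cdot\frac{X^{5/6}}{\LL}+O\Big(\frac{X^{5/6}}{\LL^2}\Big).
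$$
In view of \eqref{eq:eis}, this proves Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BV} M.~B. Barban and P.~P. Vehov, \emph{An extremal problem}, Trudy Moskov. Mat. Ob\v s\v c. \textbf{18} (1968), 83--90.

\bibitem{DFDS} C.~David, A.~de Faveri, A.~Dunn and J.~Stucky, \emph{Non-vanishing for cubic Hecke $L$-functions}, arXiv:2410.03048.

\bibitem{DR} A.~Dunn and M.~Radziwi\l\l, \emph{Bias in cubic Gauss sums: Patterson's conjecture}, Ann. of Math. (2) \textbf{200} (2024), 967--1057.

\bibitem{GT} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem{HT} R.~R. Hall and G.~Tenenbaum, \emph{Divisors}, Cambridge Tracts in Mathematics 90, Cambridge University Press, 1988.

\bibitem{HB82} D.~R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. \textbf{34} (1982), 1365--1377.

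\bibitem{HB} D.~R. Heath-Brown, \emph{Kummer's conjecture for cubic Gauss sums}, Israel J. Math. \textbf{120} (2000), 97--124.

\bibitem{HBP} D.~R. Heath-Brown and S.~J. Patterson, \emph{The distribution of Kummer sums at prime arguments}, J. Reine Angew. Math. \textbf{310} (1979), 111--130.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{OAI} OpenAI, \emph{An unconditional first moment for cubic Gauss sums}, preprint, 25 September 2026, \url{https://github.com/openai/math}.

\bibitem{Pat77} S.~J. Patterson, \emph{A cubic analogue of the theta series}, J. Reine Angew. Math. \textbf{296} (1977), 125--161.

\bibitem{Pat78} S.~J. Patterson, \emph{On the distribution of Kummer sums}, J. Reine Angew. Math. \textbf{303/304} (1978), 126--143.

\bibitem{Sed} A.~Sedunova, \emph{A logarithmic improvement in the Bombieri--Vinogradov theorem}, arXiv:1705.06660.

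\bibitem{Sri} P.~Srivastav, \emph{Log-free bounds on exponential sums over primes}, arXiv:2505.07803.

\end{thebibliography}

\end{document}
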